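\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\aa{\mathsf{a}}
\def\bb{\mathsf{b}}
\def\cc{\mathsf{c}}
\def\sol{\mathcal{S}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}

\title[Continuity of the solution map: a short proof]
{A short proof of the continuity of the solution map for hyperbolic polynomials}
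\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer proved that the ordered roots of a family of monic real-rooted polynomials of degree $d$ depend continuously, in $W^{1,q}_{\loc}$ for every finite $q$, on the $C^d$ coefficients. We give a short self-contained proof, with no splitting and no induction on the degree. It rests on one estimate, obtained by making a Taylor polynomial of the family hyperbolic and applying the maximum principle. Bronshtein's theorem is not assumed, but follows from the same estimate. The proof works for $C^{d-1,1}$ coefficients, which answers a question of Parusi\'nski and Rainer.
\end{abstract}

\keywords{Hyperbolic polynomials, regularity of the roots, Bronshtein's theorem, maximum principle}
\subjclass[2020]{26C10, 26A16, 30C15, 46E35, 47H30}

\maketitle

\section{Introduction}

The roots of a polynomial are in general only H\"older continuous functions of its coefficients. They behave much better along families in which they all stay real. Bronshtein \cite{Br79} showed that they are then locally Lipschitz, provided that the coefficients are smooth enough, and he applied this to the hyperbolic Cauchy problem \cite{Br80}. Other proofs are due, among others, to Wakabayashi \cite{Wa86}, Parusi\'nski and Rainer \cite{PR15}, and M\'etivier \cite{Me17}. The history is told in the survey \cite{PRsurvey}.

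Answering a question of Lerario, Parusi\'nski and Rainer \cite{PR24} proved that the roots also depend continuously on the family, with respect to Sobolev norms. They obtained related results for complex polynomials \cite{PRcomplex,PRrepar} and for Hermitian and normal matrices \cite{PRmatrices}. In this note we give a short proof of the main theorem of \cite{PR24}, under a weaker hypothesis.

\subsection{Hyperbolic polynomials and the solution map}

For $\aa=(a_1,\ldots,a_d)\in\C^d$ put
\[
  P_\aa(Z)=Z^d+a_1Z^{d-1}+\cdots+a_d .
\]
We call $P_\aa$ \emph{hyperbolic}, and write $\aa\in\Hyp(d)$, if it has only real roots. If these are also simple, we write $\aa\in\Hyp^\circ(d)$. Listing the roots in increasing order, with multiplicities, defines a continuous map $\la^\uparrow:\Hyp(d)\to\R^d$. By the implicit function theorem, $\Hyp^\circ(d)$ is open in $\R^d$ and $\la^\uparrow$ is analytic on it. The \emph{solution map} sends a family $\aa:U\to\Hyp(d)$ to
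\[
  \sol(\aa):=\la^\uparrow\circ\aa:U\to\R^d .
\]
As in \cite{PR24}, $C^{0,1}_q(U,\R^d)$ is the space of locally Lipschitz maps with the topology induced by $W^{1,q}_{\loc}(U,\R^d)$.

\subsection{The main results}

\begin{theorem}\label{t:main}
For every open $U\subseteq\R^m$ and every $1\le q<\infty$,
\[
  \sol:C^{d-1,1}(U,\Hyp(d))\to C^{0,1}_q(U,\R^d)
\]
is well-defined and continuous. In particular, $\sol$ is continuous on $C^d(U,\Hyp(d))$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{PR24}.

\begin{corollary}\label{c:holder}
For $0<\al<1$, the map $\sol:C^{d-1,1}(U,\Hyp(d))\to C^{0,\al}(U,\R^d)$ is continuous.
\end{corollary}

These two statements answer \cite[Question 1.7]{PR24}, which to our knowledge has remained open.

We deduce Theorem \ref{t:main} from a pointwise statement in one parameter. Let $I\subseteq\R$ be an open interval. We call $x\in I$ a \emph{regular point} of $\aa\in C^{d-1,1}(I,\Hyp(d))$ if both $\aa^{(d-1)}$ and $\sol(\aa)$ are differentiable at $x$.

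\begin{theorem}\label{t:ptw}
Suppose that $\aa_n\to\aa$ in $C^{d-1,1}(I,\Hyp(d))$ and that $x$ is a regular point of $\aa$ and of every $\aa_n$. Then $\sol(\aa_n)'(x)\to\sol(\aa)'(x)$.
\end{theorem}

\subsection{The method and its sources}

The proof in \cite{PR24} takes Bronshtein's theorem as given and establishes a further version of it at a single point. It then splits all the polynomials of a convergent sequence simultaneously. Both steps are inductions on the degree, which carry bounds for all derivatives of the coefficients through the splittings.

We argue as follows. The roots of a Taylor polynomial of the family are real up to an error $\ep|t|$, where $t$ is the increment of the parameter. Averaging the two translates $Z\mapsto Z\pm i\ep t$ makes them exactly real, and does not change the family to first order in $t$. Now $t$ may be complex, and the maximum principle bounds the derivative of a root by the radius of a circle which encloses it and which no root crosses. A large circle gives Bronshtein's theorem. A small circle gives Theorem \ref{t:ptw}.

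Several ingredients are known. The plan of passing to a Taylor polynomial, restoring hyperbolicity, and making the parameter complex goes back to Wakabayashi \cite{Wa86}, who uses Nuij's operator \cite{Nu68} and a local form of Bochner's tube theorem. Our proof of Theorem \ref{t:Br} is a variant of his. Lemma \ref{l:HB} is a classical fact of Hermite--Biehler type; see de Bruijn \cite{dB50}. Applying the maximum principle to the imaginary parts of roots is standard in the theory of hyperbolic equations; cf.\ \cite[Chapter XII]{Ho83}. The reduction of Theorem \ref{t:main} to pointwise convergence of the derivatives follows \cite{PR24}. What we add is the local estimate in Proposition \ref{p:key} and its use for convergence. No result of \cite{PR24}, and no version of Bronshtein's theorem, is used without proof.

\subsection{On the optimality of the results}

Theorem \ref{t:main} fails for $q=\infty$, as the polynomials $Z^2-x^2-n^{-2}$ show \cite[Example 1.12]{PR24}. Nor can the topology on the source be replaced by that of $C^{d-1,\al}$ with $\al<1$.

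\begin{example}
Let $T_d$ be the Chebyshev polynomial of degree $d$, and let
\[
  P_{\aa_n(x)}(Z)=2^{1-d}n^{-d}\big(T_d(nZ)-\cos(dnx)\big).
\]
Its roots are $n^{-1}\cos(nx+2\pi k/d)$, $1\le k\le d$. The sequence $\aa_n$ is bounded in $C^d$ and tends to $0$ in $C^{d-1,\al}$ for all $\al<1$. The largest root has the form $n^{-1}\varphi(nx)$, where $\varphi$ is Lipschitz, periodic, and nonconstant. Its derivative $\varphi'(nx)$ does not tend to $0$ in $L^1_{\loc}$.
\end{example}

\subsection{Structure of the paper}

Section \ref{s:spaces} fixes the function spaces, and Section \ref{s:poly} contains two lemmas on hyperbolic polynomials. The basic estimate and Bronshtein's theorem are proved in Section \ref{s:key}, Theorem \ref{t:ptw} in Section \ref{s:ptw}, and the main results in Section \ref{s:main}.

\subsection{Notation}

We write $\|\aa\|=|a_1|+\cdots+|a_d|$, and use Cauchy's bound: every root of $P_\aa$ has modulus at most $1+\|\aa\|$. For $d=1$ we have $\sol(\aa)=-\aa$ and all the results are trivial. \emph{From now on, $d\ge2$.}

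\section{Function spaces}\label{s:spaces}

The Fr\'echet space $C^{d-1,1}(U,\R^d)$ is defined by the seminorms
\[
  \|f\|_{C^{d-1,1}(K)}=\max_{|\beta|\le d-1}\sup_K\|\p^\beta f\|+\max_{|\beta|=d-1}\Lip_K(\p^\beta f),
\]
where $K$ runs through the compact cubes in $U$ and $\Lip_K$ is the Lipschitz constant on $K$. The subset $C^{d-1,1}(U,\Hyp(d))$ carries the induced metrizable topology, and likewise for $C^d$. By the mean value theorem, the inclusion of $C^d$ in $C^{d-1,1}$ is continuous.

For $f$ of class $C^{d-1,1}$ on $J=[-\de,\de]$, let $\tau_kf$ be the Taylor polynomial of order $k$ at $0$. Taylor's theorem gives
\begin{equation}\label{e:taylor}
  \|f(t)-\tau_{d-1}f(t)\|\le\|f\|_{C^{d-1,1}(J)}\,|t|^d,\quad t\in J.
\end{equation}
If $f^{(d-1)}$ is differentiable at $0$, then also $f(t)-\tau_df(t)=o(|t|^d)$ as $t\to0$.

\section{Hyperbolic polynomials}\label{s:poly}

\subsection{Averaging two translates}

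For $s\in\C$ and $\aa\in\C^d$, define $H_s\aa\in\C^d$ by
\[
  P_{H_s\aa}(Z)=\tfrac12\big(P_\aa(Z+is)+P_\aa(Z-is)\big).
\]
Then $H_s\aa$ is a real polynomial in $(s^2,\aa)$, it is affine in $\aa$, and $H_0\aa=\aa$. Hence, for a $C^{d-1,1}$ curve $\aa$ on a compact interval $J$,
\begin{equation}\label{e:H}
  \|H_s\aa-\aa\|_{C^{d-1,1}(J)}\le C(d)\,s^2\big(1+\|\aa\|_{C^{d-1,1}(J)}\big),\quad 0\le s\le1.
\end{equation}

\begin{lemma}\label{l:HB}
Let $\aa\in\R^d$ and $s\in\R$. If all roots of $P_\aa$ satisfy $|\Im z|<|s|$, then $H_s\aa\in\Hyp^\circ(d)$.
\end{lemma}

\begin{proof}
We may assume that $s>0$. Let $z_1,\ldots,z_d$ be the roots of $P_\aa$. For real $y$,
\[
  P_{H_s\aa}(y)=\Re P_\aa(y+is)=|P_\aa(y+is)|\cos\theta(y),\qquad
  \theta(y)=\sum_{k=1}^d\arg(y+is-z_k),
\]
where each argument lies in $(0,\pi)$. The continuous function $\theta$ tends to $d\pi$ as $y\to-\infty$ and to $0$ as $y\to+\infty$. So $\cos\theta$ has $d$ distinct real zeros.
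\end{proof}

\subsection{Polynomial families}

\begin{lemma}\label{l:max}
Let $\de,r>0$. Let $\cc:\C\to\C^d$ be a polynomial map such that $\cc([-\de,\de])\subseteq\Hyp(d)$, $\cc(0)\in\Hyp^\circ(d)$, and
\begin{equation}\label{e:circle}
  P_{\cc(t)}(z)\ne0\quad\text{for all } t,z\in\C \text{ with } |t|\le\de,\ |z|=r.
\end{equation}
If $|\sol(\cc)_j(0)|<r$, then $|\sol(\cc)_j'(0)|\le2r/\de$.
\end{lemma}

\begin{proof}
Rescaling $t$, we may assume that $\de=1$. By \eqref{e:circle}, no root enters or leaves the disk $|z|<r$ while $|t|\le1$. Thus
\[
  u(t):=\max\{|\Im z|:P_{\cc(t)}(z)=0,\ |z|<r\}
\]
is well-defined and continuous for $|t|\le1$. The discriminant of $P_{\cc(t)}$ is a polynomial in $t$ which does not vanish at $0$. Off its finitely many zeros the roots are locally holomorphic, so $u$ is locally a maximum of finitely many harmonic functions. A continuous function which is subharmonic off a finite set is subharmonic \cite[Section 3.6]{Ra95}. So $u$ is subharmonic in the unit disk.

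Compare $u$ with the harmonic function $v(t)=r\big(2\Im t+\Re(t^2)\big)$ on the upper half disk. On $[-1,1]$ we have $u=0\le v$. For $0\le\theta\le\pi$,
\[
  v(e^{i\theta})=r\big(1+2\sin\theta\,(1-\sin\theta)\big)\ge r\ge u(e^{i\theta}).
\]
By the maximum principle, $u(iy)\le v(iy)\le2ry$ for $0<y<1$.

The simple root $\mu=\sol(\cc)_j$ extends holomorphically near $0$ and is real for real $t$. Hence, for small $y>0$,
\[
  |\mu'(0)|\,y+O(y^2)=|\Im\mu(iy)|\le u(iy)\le 2ry .
\]
Divide by $y$ and let $y\to0$.
\end{proof}

\section{An estimate at a single point and Bronshtein's theorem}\label{s:key}

\subsection{The estimate}

\begin{proposition}\label{p:key}
Let $\ep,\de,r>0$, and let $\aa:[-\de,\de]\to\Hyp(d)$ be a $C^1$ curve with $\aa(0)\in\Hyp^\circ(d)$. Let $\bb\in\R[t]^d$ satisfy
\begin{equation}\label{e:approx}
  (1+\|\bb(t)\|)^{d-1}\,\|\aa(t)-\bb(t)\|<(\ep|t|)^d\quad\text{for real } t \text{ with } 0<|t|\le\de,
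\end{equation}
and suppose that $\cc(t):=H_{\ep t}\bb(t)$ satisfies \eqref{e:circle}. If $|\sol(\aa)_j(0)|<r$, then
\[
  |\sol(\aa)_j'(0)|\le 2r/\de .
\]
\end{proposition}

\begin{proof}
Let $t$ be real, $0<|t|\le\de$, and let $z$ be a root of $P_{\bb(t)}$. Since $P_{\aa(t)}$ has only real roots, Cauchy's bound and \eqref{e:approx} give
\[
  |\Im z|^d\le|P_{\aa(t)}(z)|=|P_{\aa(t)}(z)-P_{\bb(t)}(z)|<(\ep|t|)^d .
\]
So $\cc(t)\in\Hyp(d)$, by Lemma \ref{l:HB}. Since $H_s$ is even in $s$ and $d\ge2$, we have
\[
  \cc(t)=\bb(t)+O(t^2)=\aa(t)+O(t^2).
\]
As $\la^\uparrow$ is analytic near $\cc(0)=\aa(0)$, the curves $\sol(\cc)$ and $\sol(\aa)$ have the same value and the same derivative at $0$. Now apply Lemma \ref{l:max}.
\end{proof}

\subsection{Bronshtein's theorem}

\begin{theorem}[\cite{Br79}, \cite{PR15}]\label{t:Br}
Let $\aa:J\to\Hyp(d)$, where $J=[-2\de,2\de]$, satisfy $\|\aa\|_{C^{d-1,1}(J)}\le M$. Then $\sol(\aa)$ is Lipschitz on $[-\de,\de]$, with a constant that depends only on $d,\de,M$.
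\end{theorem}

\begin{proof}
Suppose first that $\aa(J)\subseteq\Hyp^\circ(d)$, so that $\sol(\aa)$ is $C^1$. We bound its derivative at a point of $[-\de,\de]$, which we translate to $0$. Let $\bb=\tau_{d-1}\aa$. Then $\|\bb(t)\|\le Me^\de$ for all complex $|t|\le\de$. By \eqref{e:taylor}, condition \eqref{e:approx} holds with some $\ep=\ep(d,\de,M)$. For complex $|t|\le\de$, the vector $\cc(t)=H_{\ep t}\bb(t)$ is then bounded in terms of $d,\de,M$. So all roots of $P_{\cc(t)}$ lie in a disk $|z|<r=r(d,\de,M)$. Proposition \ref{p:key} gives $|\sol(\aa)_j'(0)|\le2r/\de$ for all $j$.

In general, the curves $H_s\aa$, $0<s\le1$, take values in $\Hyp^\circ(d)$, by Lemma \ref{l:HB}. Their norms are bounded in terms of $d$ and $M$, by \eqref{e:H}. Apply the first case to them and let $s\to0$.
\end{proof}

\section{Proof of the main technical result}\label{s:ptw}

We prove Theorem \ref{t:ptw}, taking $x=0$.

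\subsection{Sequences with simple roots}

\begin{proposition}\label{p:simple}
Let $\aa_n\to\aa$ in $C^{d-1,1}(I,\Hyp(d))$. If $0$ is a regular point of $\aa$ and $\aa_n(0)\in\Hyp^\circ(d)$ for all $n$, then $\sol(\aa_n)'(0)\to\sol(\aa)'(0)$.
\end{proposition}

\begin{proof}
Write $\la=\sol(\aa)$ and $\la_n=\sol(\aa_n)$, and fix $j$. Substitute $Z+\la_j(0)+\la_j'(0)t$ for $Z$ in $P_{\aa(t)}$ and in every $P_{\aa_n(t)}$. This subtracts the same affine function from all the roots. It preserves the hypotheses, because the new coefficients are affine in the old ones, with weights polynomial in $t$. So we may assume that
\[
  \la_j(0)=\la_j'(0)=0 .
\]
Fix $\ep>0$. We show that $|\la_{n,j}'(0)|\le2d\ep$ for all large $n$, by checking the hypotheses of Proposition \ref{p:key}.

\emph{Step 1: condition \eqref{e:approx}.} Put
\[
  \bb=\tau_d\aa,\qquad \bb_n=\bb+\tau_{d-1}(\aa_n-\aa).
\]
Then $\bb_n\to\bb$ locally uniformly on $\C$. By \eqref{e:taylor}, on a fixed interval $J\subseteq I$ centered at $0$,
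\[
  \|\aa_n(t)-\bb_n(t)\|\le\|\aa(t)-\bb(t)\|+\|\aa_n-\aa\|_{C^{d-1,1}(J)}\,|t|^d ,
\]
and the first term on the right is $o(|t|^d)$. Hence there is $\de_1>0$ such that $(\aa_n,\bb_n)$ satisfies \eqref{e:approx} for all $\de\le\de_1$ and all large $n$.

\emph{Step 2: condition \eqref{e:circle}.} Let $p$ be the number of indices $k$ with $\la_k(0)=0$. For each such $k$, the difference $\la_k-\la_j$ vanishes at $0$ and does not change sign, because the roots are ordered. So $\la_k'(0)=\la_j'(0)=0$. For fixed real $t,z$ it follows that
\[
  h^{-p}P_{\aa(ht)}(hz)=h^{-p}\prod_{k=1}^d\big(hz-\la_k(ht)\big)\to\ga z^p\quad\text{as } h\downarrow0,
\]
where $\ga=\prod_{\la_k(0)\ne0}(-\la_k(0))\ne0$. The same holds with $\bb$ in place of $\aa$, since $\aa(ht)-\bb(ht)=o(h^d)$ and $p\le d$. But $P_{\bb(t)}(z)$ is a polynomial in $(t,z)$, so its homogeneous part of lowest degree must be $\ga z^p$. Therefore $\cc(t)=H_{\ep t}\bb(t)$ satisfies
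\[
  h^{-p}P_{\cc(ht)}(hz)\to\tfrac\ga2\big((z+i\ep t)^p+(z-i\ep t)^p\big)\quad\text{as } h\downarrow0,
\]
locally uniformly on $\C^2$.

This limit has no zero with $|t|\le1$ and $|z|=d\ep$. Indeed, $w=i\ep t/z$ then satisfies $|\arg(1\pm w)|\le\arcsin(1/d)<\pi/(2d)$, so both numbers $(1\pm w)^p$ have positive real part. Taking $h=\de\le\de_1$ small enough, we find that $\cc$ satisfies \eqref{e:circle} with $r=d\ep\de$. Fix this $\de$. By compactness, $\cc_n(t)=H_{\ep t}\bb_n(t)$ satisfies \eqref{e:circle} with the same $\de$ and $r$ for all large $n$.

\emph{Step 3: conclusion.} Since $\la_{n,j}(0)\to\la_j(0)=0$, we have $|\la_{n,j}(0)|<r$ for all large $n$. Proposition \ref{p:key}, applied to $(\aa_n,\bb_n)$, gives $|\la_{n,j}'(0)|\le2r/\de=2d\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{t:ptw}}

For $s>0$ the curve $H_s\aa_n$ takes values in $\Hyp^\circ(d)$, by Lemma \ref{l:HB}, and it tends to $\aa_n$ in $C^{d-1,1}$ as $s\to0$, by \eqref{e:H}. Since $0$ is a regular point of $\aa_n$, Proposition \ref{p:simple} provides $0<s_n<1/n$ with
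\[
  \|\sol(H_{s_n}\aa_n)'(0)-\sol(\aa_n)'(0)\|<1/n .
\]
By \eqref{e:H}, $H_{s_n}\aa_n\to\aa$ in $C^{d-1,1}$. So $\sol(H_{s_n}\aa_n)'(0)\to\sol(\aa)'(0)$, again by Proposition \ref{p:simple}, and the theorem follows. \qed

\section{Proofs of the main results}\label{s:main}

\subsection{Proof of Theorem \ref{t:main}}

Let $\aa_n\to\aa$ in $C^{d-1,1}(U,\Hyp(d))$. Let $K$ be a compact cube, with edges parallel to the axes, whose concentric double lies in $U$. We apply Theorem \ref{t:Br} on segments parallel to the axes. It shows that $\sol(\aa)$ and all $\sol(\aa_n)$ are Lipschitz on $K$ with a common constant. In particular, $\sol$ takes values in $C^{0,1}(U,\R^d)$. Since $\la^\uparrow$ is continuous, $\sol(\aa_n)\to\sol(\aa)$ uniformly on $K$.

By Rademacher's theorem, the countably many locally Lipschitz maps
\[
  \sol(\aa),\quad \sol(\aa_n),\quad \p_k^{d-1}\aa,\quad \p_k^{d-1}\aa_n\qquad(n\ge1,\ 1\le k\le m)
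\]
are all differentiable at almost every $x\in U$. For such $x$, Theorem \ref{t:ptw} applies on the line through $x$ parallel to the $k$-th axis and gives
\[
  \p_k\sol(\aa_n)(x)\to\p_k\sol(\aa)(x).
\]
These derivatives are uniformly bounded on $K$. By dominated convergence, $\sol(\aa_n)\to\sol(\aa)$ in $W^{1,q}$ on the interior of $K$, for all $1\le q<\infty$. Every compact subset of $U$ is covered by finitely many such interiors, so the convergence holds in $W^{1,q}_{\loc}(U,\R^d)$.

As the source is metrizable, $\sol$ is continuous. The assertion for $C^d$ follows, because the inclusion of $C^d$ in $C^{d-1,1}$ is continuous. \qed

\subsection{Proof of Corollary \ref{c:holder}}

On each cube $K$ as above, $f_n=\sol(\aa_n)-\sol(\aa)$ tends to $0$ uniformly and has bounded Lipschitz constants. Its $\al$-H\"older seminorm on $K$ is at most $(2\sup_K\|f_n\|)^{1-\al}\Lip_K(f_n)^\al$, which tends to $0$. \qed

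\begin{thebibliography}{99}

\bibitem{Br79}
M.~D. Bronshtein, \emph{Smoothness of roots of polynomials depending on parameters}, Sibirsk. Mat. Zh. \textbf{20} (1979), 493--501.

\bibitem{Br80}
M.~D. Bronshtein, \emph{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. \textbf{41} (1980), 83--99.

\bibitem{dB50}
N.~G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. \textbf{17} (1950), 197--226.

\bibitem{Ho83}
L.~H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, Berlin, 1983.

\bibitem{Me17}
G.~M\'etivier, \emph{Remarks on Bron\v{s}tein's root theorem}, note, 2017,
\url{https://www.math.u-bordeaux.fr/~gmetivie/BronsteinRoot.pdf}.

\bibitem{Nu68}
W.~Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. \textbf{23} (1968), 69--72.

\bibitem{PR15}
A.~Parusi\'nski and A.~Rainer, \emph{A new proof of Bronshtein's theorem}, J. Hyperbolic Differ. Equ. \textbf{12} (2015), 671--688.

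\bibitem{PRsurvey}
A.~Parusi\'nski and A.~Rainer, \emph{Perturbation theory of polynomials and linear operators}, arXiv:2308.01299.

\bibitem{PR24}
A.~Parusi\'nski and A.~Rainer, \emph{Continuity of the solution map for hyperbolic polynomials}, arXiv:2410.01321 (numbering of the revised version).

\bibitem{PRcomplex}
A.~Parusi\'nski and A.~Rainer, \emph{On the continuity of the solution map for polynomials}, arXiv:2410.01326.

\bibitem{PRmatrices}
A.~Parusi\'nski and A.~Rainer, \emph{Eigenvalue stability of Hermitian and normal matrices}, arXiv:2603.23056.

\bibitem{PRrepar}
A.~Parusi\'nski and A.~Rainer, \emph{Natural reparameterization and continuity of the solution map for polynomials}, arXiv:2609.39389.

\bibitem{Ra95}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Wa86}
S.~Wakabayashi, \emph{Remarks on hyperbolic polynomials}, Tsukuba J. Math. \textbf{10} (1986), 17--28.

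\end{thebibliography}

\end{document}
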